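\documentclass[a4paper,oneside]{article}
\usepackage[top=4cm,bottom=3.5cm,left=3.5cm,right=3.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{hyperref}

\DeclarePairedDelimiter{\set}{\{}{\}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\newcommand{\N}{\mathbb N}
\newcommand{\FS}{\operatorname{FS}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}[thm]{Remark}
\newtheorem{co}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{notation}[thm]{Notation}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}

\title{A direct construction of monochromatic sums and quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Di Nasso, Luperi Baglini, Mennuni, Ragosta and Vegnuti used the Milliken--Taylor Theorem to extend Hindman's Theorem to quotients of finite sums. We obtain their result, at full strength, from one short recursion on subsets of $\N$, assuming no Ramsey-type theorem.
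\end{abstract}

\section*{Introduction}

\paragraph{Sums, quotients and colours.} By Hindman's Theorem~\cite{Hin74}, if $\N=\set{1,2,\ldots}$ is split into finitely many colours, then one of them contains all finite sums from some infinite sequence. One cannot require the products from the same sequence to have that colour too~\cite{Hin84}.\footnote{For finite sequences this is Hindman's conjecture, a proof of which is announced in~\cite{OAI}.} Quotients can be added, as the following recent works show.
\begin{itemize}
\item Goswami~\cite{Gos} proved that some colour contains numbers $a,b,ab,a(b+1)$, or equivalently $x,y,x+y,y/x$, thereby settling~\cite[Question~31]{Sah}. See~\cite{DN} for a short nonstandard proof.
\item Di Nasso, Luperi Baglini, Mennuni, Ragosta and Vegnuti~\cite{DLMRV} found a common extension of the theorems of Hindman and Goswami. They deduce it from a form of the Milliken--Taylor Theorem~\cite{Mil,Tay}, namely the description by Bergelson, Hindman and Williams of the members of tensor powers of idempotent ultrafilters~\cite[Theorem~1.17]{BHW}.
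\item Shaikh, Patra and Kumar~\cite{SPK} adapted that deduction to colourings near zero.
\end{itemize}

\paragraph{Results.} We give a simpler proof of the main theorem of~\cite{DLMRV}.

\begin{alphthm}[Theorem~\ref{thm:main}]\label{athm:main}
Whenever $\N$ is finitely coloured, there is a strictly increasing sequence $(x_i)_{i\in\N}$ such that the numbers
\[
\sum_{i\in F}x_i\qquad\text{and}\qquad\frac{\sum_{i\in G}x_i}{\sum_{i\in F}x_i},
\]
for nonempty finite $F,G\subseteq\N$ with $\max F<\min G$, are natural numbers of a single colour.
\end{alphthm}

The version proved in Section~\ref{sec:dilates} includes both refinements stated in~\cite[Theorem~1.4]{DLMRV}: the same colour contains a family of sums of products, and it can be read off from any given idempotent ultrafilter. The only input is the existence of such an ultrafilter, whose proof we recall.

\paragraph{Methodology.} Any proof of Theorem~\ref{athm:main} also proves Hindman's Theorem. Ours is the Galvin--Glazer proof of the latter (see~\cite[Theorem~5.8]{HS}) with one more term in an intersection. We read the condition $b/a\in C$ as $b\in aC$, and let $A$ be the set of those $a$ for which the dilate $aC$ is large. We then run the Galvin--Glazer recursion inside $A$, and at each step we also intersect with $aC$ for \emph{every} $a\in A$ up to the sum of the terms chosen so far.

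Since only the size of a denominator matters, the recursion does not have to know which sums have been formed or where they lie. Its only inductive hypothesis is that one subset of $\N$ is large. Thus the Milliken--Taylor Theorem, which carries the combinatorial weight in~\cite{DLMRV}, is not needed. Neither are self-divisibility and ultrafilters on $\N^2$; the latter appear below only in the name of the colour.

The idea of making the quotients monochromatic first, and the substitutions that then give the sums and the sums of products, are taken from~\cite{DLMRV}. Shifts and dilations of large sets are already combined, for the finite pattern, in~\cite{Gos}. Placing the tails of a sequence in smaller and smaller large sets is familiar from the iterated Hindman Theorem~\cite{BHS} and from ultrafilter proofs of the Milliken--Taylor Theorem. Indeed, with the fibres of a subset of $\N^2$ in place of the dilates, our recursion would reprove the implication from~\cite{BHW} that is used in~\cite{DLMRV}. What we offer is a shorter route from first principles, not a new partition principle.

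An appendix, Section~\ref{sec:appendix}, shows that a reader who grants Hindman's Theorem can obtain Theorem~\ref{athm:main} with no ultrafilters at all. The main proof does not depend on it.

\section{Dilates of a colour}\label{sec:dilates}

In this section we prove Theorem~\ref{athm:main} and its refinements. Background on the space $\beta\N$ of ultrafilters on $\N$ may be found in~\cite{HS}.

\begin{notation}\leavevmode
\begin{enumerate}
\item The letters $F,G,H$ stand for nonempty finite sets of indices, and $F<G$ abbreviates $\max F<\min G$. Given a sequence $(z_i)$, we put $z_F\coloneqq\sum_{i\in F}z_i$.
\item For $B\subseteq\N$ and $a\in\N$, we put $aB\coloneqq\set{ab\mid b\in B}$ and $B-a\coloneqq\set{b\in\N\mid a+b\in B}$.
\item The sum of $u,v\in\beta\N$ consists of the sets $B$ with $\set{z\mid B-z\in v}\in u$. We call $u$ \emph{idempotent} if $u+u=u$.
\item Following~\cite{DLMRV}, let $D(a,b)$ be $b/a$ when this is an integer, and $1$ when it is not. The ultrafilter $D(u\otimes u)$ consists of the sets $C$ with $\set{a\mid\set{b\mid D(a,b)\in C}\in u}\in u$.
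\end{enumerate}
\end{notation}

\begin{fact}\label{fact:ellis}
There is an idempotent $u\in\beta\N$.
\end{fact}
\begin{proof}
We recall the Ellis--Numakura argument~\cite[Theorem~2.5]{HS}. The space $\beta\N$ is compact Hausdorff, its sum is associative, and each map $v\mapsto v+u$ is continuous. By Zorn's Lemma there is a minimal nonempty closed subsemigroup $K$. For $u\in K$, minimality gives $K+u=K$. So $\set{v\in K\mid v+u=u}$ is a nonempty closed subsemigroup. It therefore equals $K$, and contains $u$.
\end{proof}

\begin{rem}\label{rem:idem}
An idempotent $u$ has the following standard properties.
\begin{enumerate}
\item\label{item:shift} Every $B\in u$ has an element $z$ with $B-z\in u$.
\item\label{item:multiples} For every $a\in\N$ we have $a\N\in u$.
\end{enumerate}
\end{rem}
\begin{proof}
The sets $B$ and $\set{z\mid B-z\in u}$ both lie in $u$, so they meet. If $B$ is the residue class modulo $a$ that lies in $u$, then $B-z=a\N$ for all $z\in B$, so the second point follows from the first.
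\end{proof}

\begin{thm}[{\cite[Theorems~A and~1.4]{DLMRV}}]\label{thm:main}
Let $\N=C_1\cup\ldots\cup C_r$ be a partition. There are a colour $C=C_m$ and sequences $(x_i)_{i\in\N}$ and $(y_i)_{i\in\N}$ in $\N$, the first strictly increasing, such that
\begin{equation}\label{eq:goal}
x_F\in C,\qquad \frac{x_G}{x_F}\in C,\qquad \sum_{\ell\in F}\prod_{i=k}^{\ell}y_i\in C
\end{equation}
whenever $F<G$ and $1\le k\le\min F$. Given any idempotent $u$, the colour that lies in $D(u\otimes u)$ has this property.
\end{thm}
\begin{proof}
Fix an idempotent $u$. For each $a$ we have $aC_1\cup\ldots\cup aC_r=a\N\in u$, so some $aC_m$ lies in $u$. Hence the $r$ sets $\set{a\mid aC_m\in u}$ cover $\N$, and there is a colour $C$ with
\[
A\coloneqq\set{a\in\N\mid aC\in u}\in u.
\]
As $D(a,b)\in C$ for all $b\in aC$, this is the colour that lies in $D(u\otimes u)$.

Put $B_0\coloneqq A$. Given $B_n\in u$, use Remark~\ref{rem:idem} to pick $z_n\in B_n$ with $B_n-z_n\in u$, and put
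\begin{equation}\label{eq:rec}
B_{n+1}\coloneqq B_n\cap(B_n-z_n)\cap\bigcap_{\substack{a\in A\\ a\le z_0+\ldots+z_n}}aC.
\end{equation}
This is a finite intersection of members of $u$, so $B_{n+1}\in u$ and the recursion goes on.

By induction on $\abs G$, we have
\begin{equation}\label{eq:tails}
z_G\in B_{\min G}.
\end{equation}
Indeed $z_n\in B_n$, and if $\set n<G$ and $z_G\in B_{\min G}$, then $z_G\in B_{n+1}\subseteq B_n-z_n$, so $z_n+z_G\in B_n$.

Now let $F<G$ and $n\coloneqq\max F$. By~\eqref{eq:tails} we have $z_F\in B_0=A$ and $z_G\in B_{n+1}$. Since $z_F\le z_0+\ldots+z_n$, the dilate $z_FC$ occurs in~\eqref{eq:rec}, so it contains $z_G$. Thus
\begin{equation}\label{eq:quot}
z_G/z_F\in C\quad\text{for all $F,G\subseteq\N\cup\set0$ with $F<G$.}
\end{equation}

Finally, for $i\ge1$ let $x_i\coloneqq z_i/z_0$ and $y_i\coloneqq z_i/z_{i-1}$, which are natural numbers by~\eqref{eq:quot}. The three numbers in~\eqref{eq:goal} are $z_F/z_0$, $z_G/z_F$ and $z_F/z_{k-1}$, so they lie in $C$ by~\eqref{eq:quot}. For $i\ge 1$, \eqref{eq:quot} also shows that $z_0+z_i$ divides $z_{i+1}$, whence $x_i<x_{i+1}$.
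\end{proof}

\begin{co}[Goswami]
In every finite colouring of $\N$, some colour contains $a,b,ab,a(b+1)$ for infinitely many pairs $(a,b)$.
\end{co}
\begin{proof}
For each $i$, take $a\coloneqq x_i$ and $b\coloneqq x_{i+1}/x_i$. Then $ab=x_{i+1}$ and $a(b+1)=x_i+x_{i+1}$.
\end{proof}

\section{Appendix: a proof without ultrafilters}\label{sec:appendix}

The ultrafilter allowed us to choose the colour before starting the recursion. Without it, we can choose the colour afterwards, as in the usual deduction of the Milliken--Taylor Theorem from Hindman's. We need the latter in its finite unions form~\cite[Corollary~5.17]{HS}, of which~\cite{Bau} gives a combinatorial proof.

\begin{fact}[Hindman]\label{fact:fu}
If the nonempty finite subsets of $\N\cup\set0$ are finitely coloured, then there are $H_0<H_1<\ldots$ all of whose nonempty finite unions have the same colour.
\end{fact}

A \emph{sum subsystem} of a sequence $s$ is a sequence $(s_{H_i})_{i\ge0}$ with $H_0<H_1<\ldots$, and $\FS(s)$ is the set of all $s_F$. By Fact~\ref{fact:fu}, every function on $\N$ with finite image is constant on $\FS(t)$ for some sum subsystem $t$ of $s$.

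\begin{proof}[Second proof of Theorem~\ref{athm:main}]
Let the colours be $C_1,\ldots,C_r$. For $q\in\mathbb Q_{>0}$, put $c(q)\coloneqq m$ if $q\in C_m$, and $c(q)\coloneqq0$ if $q\notin\N$.

Start from any sequence $s^{(0)}$ in $\N$. Given $s^{(n)}$, call its first term $w_n$. Choose a sum subsystem $s^{(n+1)}$ of the remaining terms such that the function
\[
b\longmapsto\bigl(c(b/a)\bigr)_{1\le a\le w_0+\ldots+w_n}
\]
is constant on $\FS(s^{(n+1)})$. The sets $B_n\coloneqq\FS(s^{(n)})$ satisfy $w_n\in B_n$ and $B_{n+1}\subseteq B_n\cap(B_n-w_n)$, so $w_G\in B_{\min G}$ exactly as in~\eqref{eq:tails}. If $F<G$ and $n=\max F$, then $w_G\in B_{n+1}$ and $w_F\le w_0+\ldots+w_n$. Hence $c(w_G/w_F)$ depends on $F$ alone.

Colour $F$ by this value, take $H_0<H_1<\ldots$ from Fact~\ref{fact:fu}, and let $z_i\coloneqq w_{H_i}$. Then $c(z_G/z_F)$ has the same value $m$ for all $F<G$. Two of the sums $z_1+\ldots+z_j$ are congruent modulo $z_0$, so $z_0$ divides some $z_G$ with $\set0<G$, and therefore $m\ne0$. This gives~\eqref{eq:quot} with $C=C_m$, and the last paragraph of the proof of Theorem~\ref{thm:main} applies unchanged.
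\end{proof}

\end{document}
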